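\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title{$L$-spaces and Stein fillings for both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an aspherical rational homology four-ball with infinite fundamental
group which is a Stein domain for both orientations, and whose boundary is an
$L$-space. Thus $S^3$ is not the only $L$-space bounding symplectic rational
homology balls with both orientations. The example also splits closed aspherical
K\"ahler surfaces along an $L$-space. For small Seifert fibered spaces with
$e_0\neq -1,-2$ we prove a sharp inequality between the tight contact structures
for the two orientations, which rules out this behaviour.
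\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is about compact four-manifolds which are symplectic fillings of their
boundaries for both choices of orientation. A product of two compact surfaces with
boundary has this property, because one can conjugate the complex structure on one
factor. We ask what happens if the boundary is an $L$-space, that is, a rational
homology sphere $Y$ with $\dim\widehat{HF}(Y;\Z/2)=\vert H_1(Y;\Z)\vert$.

\subsection{Reversing the orientation}

Ozsv\'ath and Szab\'o~\cite{OS} proved that symplectic fillings of $L$-spaces have
$b_2^+=0$. Therefore, a manifold with $L$-space boundary which is a Stein domain
for both orientations must be a rational homology ball. Is the four-ball the only
example? More generally, is there an $L$-space $Y\neq S^3$ such that each of $Y$
and $-Y$ is symplectically filled by some rational homology ball?

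The known results point to $S^3$ being the only one. The lens spaces with such a
filling are the $L(p^2,pq-1)$, see~\cite{Li,ER,GS}, and for $p>1$ their orientation
reversals are not of this form. Etnyre, Ozbagci and Tosun~\cite{EOT1,EOT2} have
studied the problem for Seifert fibered spaces. They proved that a small Seifert
fibered space with complementary legs has a symplectic rational homology ball
filling for at most one of its orientations. We show that this fails for graph
manifolds with just two Seifert pieces, and that a single ball can serve for both
orientations.

\begin{thm}\label{t:ball}
There is a compact smooth four-manifold $N$ with the following properties:
\begin{enumerate}
\item $N$ is an aspherical rational homology ball, and $\pi_1(N)$ contains a
product of two free groups of rank $4$ as a subgroup of index $9$.
\item $N$ is a Stein domain for each of its two orientations.
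\item The boundary $Y=\partial N$ is an $L$-space. It is an irreducible graph
manifold made of two Seifert fibered spaces over the disk, each with three
exceptional fibers of order $3$.
\end{enumerate}
\end{thm}

Boundary connected sums of copies of $N$ give infinitely many $L$-spaces bounding
a rational homology ball which is Stein for both orientations. We only have the
one example with irreducible boundary.

The manifold $N$ is a quotient of the product of two affine Fermat cubics. Its
boundary contains an incompressible torus, and the main point is that it is
nevertheless an $L$-space. This happens because its two Seifert pieces are mirror
images of each other.

The corresponding problem for closed manifolds asks whether a simply connected
four-manifold with $b_2^{\pm}>1$ can be symplectic, or have non-zero
Seiberg--Witten invariants, for both orientations, see~\cite{K,Y,KNY}. We do not
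settle that problem.

Theorem~\ref{t:ball} can be compared with the Seifert fibered case by means of
Gompf's homotopy invariant~\cite{Go}. For a contact structure $\xi$ on a rational
homology sphere this is
$$
\theta(\xi)=c_1^2(Z)-2\chi(Z)-3\sigma(Z)\ ,
$$
where $Z$ is any almost complex filling. A contact structure which is
symplectically filled by a rational homology ball has $\theta=-2$. Thus the two
Stein structures on $N$ induce contact structures $\xi_{\pm}$ on $\pm Y$ with
$\theta(\xi_+)+\theta(\xi_-)=-4$. In Section~\ref{s:seifert} we prove the
following, where $e_0$ is the integer part of the normalized Seifert invariants.

\begin{thm}\label{t:theta}
Let $S$ be a Seifert fibered space over $S^2$ with three exceptional fibers and
$e_0\neq -1,-2$. If $\xi_+$ and $\xi_-$ are positive tight contact structures on
$S$ and on $-S$ respectively, then
$$
\theta(\xi_+)+\theta(\xi_-)\geq 0\ .
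$$
\end{thm}

\subsection{Splittings along $L$-spaces}

If a closed symplectic four-manifold with $b_2^+>1$ is split along $S^3$, then one
side is negative definite, and its fundamental group has no non-trivial finite
quotient~\cite{KMT}. Nothing like the second conclusion holds when $S^3$ is
replaced by an $L$-space, even if the four-manifold is aspherical.

\begin{thm}\label{t:split}
The manifold $N$ embeds as a retract in compact K\"ahler surfaces $X$ which are
uniformized by the bidisk and have arbitrarily large $b_2^+$. The fundamental
groups of both sides of the $L$-space $Y\subset X$ have infinite image in
$\pi_1(X)$. Moreover, there is a fake quadric which is the union of four copies
of $N$ with disjoint interiors.
\end{thm}

The fake quadric is one of those found by Bauer and Catanese~\cite{BC}, and the
group action we use to define $N$ is the restriction of theirs. That such
quotients of products of curves are complex for both orientations is classical,
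compare~\cite{K}.

\section{A rational homology ball with $L$-space boundary}\label{s:ball}

Let $\zeta=e^{2\pi i/3}$, and consider the affine curve
$$
A=\{(x,y)\in\C^2\ \vert\ x^3+y^3=1\}\ .
$$
It is a torus with three punctures. The function
$\varphi=\vert x\vert^2+\vert y\vert^2$ is proper and strictly subharmonic on $A$,
and has finitely many critical values. Fix $R_0$ much larger than all of these,
and set $F=\{\varphi\leq R_0\}$. Then $\chi(F)=-3$, and $x/\vert x\vert$ identifies
each of the three oriented boundary circles of $F$ with $S^1$.

For $j,k\in\Z/3$ put $g_{j,k}(x,y)=(\zeta^jx,\zeta^ky)$. If $g_{j,k}$ is not the
identity, then it has a fixed point in $A$ if and only if $jk=0$. The map $g_{1,1}$
preserves each boundary circle of $F$, and acts on it as multiplication by $\zeta$.
The $g_{j,k}$ with $j\neq k$ permute the boundary circles cyclically. We write
$g=g_{1,0}$. This map has three fixed points, and near each of them it is a
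rotation through $+2\pi/3$.

Let $G=\Z/3\times\Z/3$ act on $A\times A$ so that $(m,n)$ acts by
\begin{equation}\label{e:action}
g_{m,n}\times g_{m+n,m-n}\ .
\end{equation}
As $(m,n)\mapsto(m+n,m-n)$ is an automorphism of $G$, the action on each factor is
effective. An element with a fixed point in $A\times A$ satisfies $mn=0$ and
$m^2=n^2$, so it is trivial. Thus the action is free, and we define
$$
N=(F\times F)/G\ ,
$$
with the corners rounded.

\begin{lem}\label{l:stein}
The manifold $N$ has properties {\rm (1)} and {\rm (2)} of Theorem~\ref{t:ball}.
\end{lem}
\begin{proof}
Let $J$ be the complex structure of $A$. The $G$-invariant function
$\Phi(z_1,z_2)=\varphi(z_1)+\varphi(z_2)$ is strictly plurisubharmonic both for
$J\oplus J$ and for $J\oplus(-J)$. These two complex structures are $G$-invariant,
and induce opposite orientations. All critical points of $\Phi$ lie in the
interior of $F\times F$, and the gradient of $\Phi$ for the product metric points
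outwards along both faces of the boundary. For $R>2R_0$ the gradient flow
therefore identifies $N$ with $\{\Phi\leq R\}/G$, which is a Stein domain for both
complex structures. This proves (2).

The covering $F\times F\to N$ shows that $N$ is aspherical, gives the subgroup of
index $9$, and yields $\chi(N)=9/9=1$. The quotient of $A$ by all the $g_{j,k}$ is
$\C$, with coordinate $x^3$. Hence $H^1(F\times F;\Q)$ has no non-zero
$G$-invariant element, and $b_1(N)=0$. As $N$ has the homotopy type of a
two-complex, $\chi(N)=1$ now implies $b_2(N)=0$.
\end{proof}

Next we describe the boundary. Let
$$
M=(F\times S^1)/\langle g\times\zeta\rangle\ .
$$
The circle factor defines a Seifert fibration of $M$ over the disk
$F/\langle g\rangle$, with three exceptional fibers of order $3$. Fix a boundary
circle $C$ of $F$. Since $g$ permutes the boundary circles cyclically, the torus
$C\times S^1$ maps diffeomorphically onto $\partial M$. We put
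$\alpha=[C\times pt]$ and $\beta=[pt\times S^1]$, so that $\beta$ is the Seifert
fiber. The three boundary circles of $F\times pt$ all represent $\alpha$, and so
$3\alpha$ vanishes in $H_1(M;\Z)$. We say that $p\alpha+q\beta$ has slope
$t=q/p\in\Q\cup\{\infty\}$, and denote by $M(t)$ the corresponding Dehn filling.

\begin{lem}\label{l:glue}
The boundary $Y$ of $N$ is the union of two copies of $M$. The gluing identifies
the slope $t$ on one copy with the slope $-1/t$ on the other.
\end{lem}
\begin{proof}
We have $Y=M_1\cup M_2$, with $M_1=(F\times\partial F)/G$ and
$M_2=(\partial F\times F)/G$.

The group $G$ permutes the boundary circles of the second factor transitively, and
the stabilizer of $C$ is generated by $(1,0)$. By~\eqref{e:action} this element
acts on $F\times C$ as $g\times\zeta$. Thus $M_1=M$.

In the first factor the stabilizer of $C$ is generated by $(1,1)$, which acts on
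$C\times F$ as $\zeta\times g^{-1}$. Therefore
$$
M_2=(S^1\times F)/\langle\zeta\times g^{-1}\rangle\ .
$$
The map $(s,z)\mapsto(z,\bar s)$ conjugates $\zeta\times g^{-1}$ to
$(g\times\zeta)^{-1}$, and so defines a diffeomorphism $M_2\to M$. On the common
boundary $C\times C$ of $M_1$ and $M_2$ it sends $\alpha$ to $-\beta$ and $\beta$
to $\alpha$. Hence it sends $p\alpha+q\beta$ to $q\alpha-p\beta$.
\end{proof}

To decide whether $Y$ is an $L$-space we need two known results. Denote by
$S(e_0;r_1,\ldots,r_k)$ the Seifert fibered space obtained by surgery on an unknot
with coefficient $e_0\in\Z$, and on $k$ of its meridians with coefficients
$-1/r_i$. Integers can be moved between $e_0$ and the $r_i$, and the invariants
are called normalized if all the $r_i$ lie in $(0,1)$. Reversing the orientation
changes the signs of $e_0$ and of all the $r_i$. The manifold is a rational
homology sphere if and only if $e_0+\sum r_i\neq 0$.

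Call $(r_1,\ldots,r_k)$ \emph{realizable} if there are coprime integers $0<a<m$
such that, after reordering,
$$
r_1<\frac{a}{m}\ ,\qquad r_2<\frac{m-a}{m}\ ,\qquad
r_i<\frac{1}{m}\quad\text{for } i\geq 3\ .
$$
The following combines the theorem of Lisca and Stipsicz~\cite{LS} with the
criterion for the existence of transverse foliations from~\cite{EHN,JN,Na}.

\begin{thm}[\cite{LS,EHN,JN,Na}]\label{t:LS}
Let $S(e_0;r_1,\ldots,r_k)$ be a rational homology sphere, with $k\geq 3$ and
normalized invariants. It is an $L$-space unless one of the following holds:
\begin{enumerate}
\item[(a)] $2-k\leq e_0\leq -2$,
\item[(b)] $e_0=-1$ and $(r_1,\ldots,r_k)$ is realizable,
\item[(c)] $e_0=1-k$ and $(1-r_1,\ldots,1-r_k)$ is realizable.
\end{enumerate}
\end{thm}

For a three-manifold $M'$ with torus boundary, let $\mathcal L^{\circ}(M')$ be the
interior, in the circle of rational slopes, of the set of slopes whose Dehn
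fillings are $L$-spaces. The second result is the gluing theorem of Hanselman,
Rasmussen and Watson, compare also~\cite{RR}.

\begin{thm}[\cite{HRW}]\label{t:HRW}
Let $M_1$ and $M_2$ be irreducible rational homology solid tori with incompressible
boundaries. A closed manifold obtained by gluing them is an $L$-space if and only
if every slope on the common boundary lies in
$\mathcal L^{\circ}(M_1)\cup\mathcal L^{\circ}(M_2)$.
\end{thm}

\begin{prop}\label{p:interval}
There is a sign $\eta=\pm1$ such that $M(t)$ is an $L$-space whenever
$\eta t\notin[-1,\frac12]$.
\end{prop}
\begin{proof}
The filling $M(\infty)$ along the fiber is a connected sum of three lens spaces,
and so is an $L$-space. For $t\neq\infty$ the Seifert fibration extends over
$M(t)$. The rotation angles of $g$ at its three fixed points agree, so the three
exceptional fibers of $M$ have the same invariant modulo $\Z$. Orient $M$ so that
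this invariant is $\frac13$. Since $\alpha$ meets the fiber once, the core of the
filling has invariant $\eta t$ up to an additive integer, where the sign $\eta$
and the integer do not depend on $t$. The integer is determined by the fact that
$b_1(M(0))=1$, and we obtain
$$
M(t)=S(-1;\tfrac13,\tfrac13,\tfrac13,u)\ ,\qquad\text{where } u=\eta t\ .
$$
After normalization we have $e_0=\lfloor u\rfloor-1$, with $k=3$ if $u$ is an
integer, and $k=4$ otherwise. We now apply Theorem~\ref{t:LS}.

If $u\geq 1$, then $e_0\geq 0$, and if $u\leq -2$, then $e_0<1-k$. In both cases
none of (a), (b), (c) can hold.

If $\frac12<u<1$, then $e_0=-1$, and we have to see that
$(\frac13,\frac13,\frac13,u)$ is not realizable. The value $m=2$ is excluded by
$u>\frac12$. For $m\geq 3$, one of the three entries $\frac13$ would have to be
smaller than $\frac1m$, which is impossible.

If $-2<u<-1$, then $e_0=-3=1-k$, and three of the $1-r_i$ equal $\frac23$. A
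realizable tuple has at most one entry larger than $\frac12$, so (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
By Lemma~\ref{l:stein} only (3) remains to be proved. The manifold $M$ is an
irreducible rational homology solid torus with incompressible boundary. Therefore
Lemma~\ref{l:glue} shows that $Y$ is an irreducible graph manifold of the stated
form, and that Theorem~\ref{t:HRW} applies.

Parametrize the slopes on the gluing torus by $u=\eta t$, using the first copy of
$M$. As $\eta^2=1$, the corresponding parameter on the second copy is $-1/u$. The
complement of $[-1,\frac12]$ in the circle of slopes is open. Hence, by
Proposition~\ref{p:interval}, a slope lying in neither of the two sets
$\mathcal L^{\circ}$ would satisfy
$$
u\in[-1,\tfrac12]\qquad\text{and}\qquad -1/u\in[-1,\tfrac12]\ .
$$
However, $-1/u\geq 1$ for $-1\leq u<0$, and $-1/u\leq -2$ for $0<u\leq\frac12$,
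while $u=0$ gives $-1/u=\infty$. Thus there is no such slope, and $Y$ is an
$L$-space.
\end{proof}

\begin{rem}
The minus sign in Lemma~\ref{l:glue} is essential, since the map $u\mapsto 1/u$
fixes the endpoint $-1$ of the interval. The sign comes from the exponents in
$g\times\zeta$ and $\zeta\times g^{-1}$, which make $M_2$ the mirror image
of $M_1$.
\end{rem}

We obtain the closed surfaces of Theorem~\ref{t:split} by doubling.

\begin{proof}[Proof of Theorem~\ref{t:split}]
Let $\Sigma_0$ be the double of $F$, a closed surface of genus $4$. The $g_{j,k}$
extend to orientation-preserving diffeomorphisms of $\Sigma_0$. For $h\geq 0$ form
$\Sigma_h$ by choosing $h$ free orbits of disks in the mirror half of $\Sigma_0$,
and replacing each of these $9h$ disks equivariantly by a one-holed torus. The
maps $g_{j,k}$ with fixed points on $\Sigma_h$ are the same as on $F$. Therefore
\eqref{e:action} defines a free action of $G$ on $\Sigma_h\times\Sigma_h$. Choose
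an invariant complex structure on $\Sigma_h$. Then
$$
X_h=(\Sigma_h\times\Sigma_h)/G
$$
is a K\"ahler surface uniformized by the bidisk, and it contains $N$. Its
signature is zero and its Euler characteristic is $(2+6h)^2$, so $b_2^+(X_h)$
tends to infinity with $h$.

Collapsing the one-holed tori to disks and then folding the double gives an
equivariant retraction $\Sigma_h\to F$, and hence a retraction $X_h\to N$. In
particular, $\pi_1(N)$ injects into $\pi_1(X_h)$. The closure $F'$ of
$\Sigma_h\setminus F$ is also $\pi_1$-injective in $\Sigma_h$, and
$(F'\times F')/G$ lies on the other side of $Y$. Thus both sides have infinite
image in $\pi_1(X_h)$.

Finally let $h=0$. The quotient of $\Sigma_0$ by the $g_{j,k}$ is the double of a
disk, so $b_1(X_0)=0$. Together with $\chi(X_0)=4$ this shows that $X_0$ is a fake
quadric. In this case $F'$ is equivariantly diffeomorphic to $F$. The four products
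with factors $F$ or $F'$ therefore decompose $X_0$ into four copies of $N$.
\end{proof}

\section{Tight contact structures on small Seifert fibered spaces}\label{s:seifert}

In this section we prove Theorem~\ref{t:theta}. All the contact structures in
question are given by explicit Legendrian surgeries, and we estimate their
invariants one leg at a time.

Let $r=q/p>0$ be in lowest terms, with $p\geq 2$, and put $w=1-\frac1p$. Expand
$1/r$ as a negative continued fraction $[a_1,\ldots,a_n]$, with $a_1\geq 1$ and
$a_j\geq 2$ for $j\geq 2$. Let $P$ be the tridiagonal matrix with diagonal entries
$a_j$, and with entries $-1$ next to the diagonal. It is positive definite, all
entries of $P^{-1}$ are positive, and
$$
(P^{-1})_{11}=r\ ,\qquad (P^{-1})_{1n}=\frac1p\ .
$$
For a vector $\rho$ we write $\Vert\rho\Vert^2=\rho^TP^{-1}\rho$. By the positivity
of the entries of $P^{-1}$, we have $\Vert\rho\Vert\leq\Vert\kappa\Vert$ whenever
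$\vert\rho_j\vert\leq\kappa_j$ for all $j$. Put
$$
k=(a_1-2,\ldots,a_n-2)\ ,\qquad \lambda(r)=n-\Vert k\Vert^2\ .
$$
If $\varepsilon_1,\ldots,\varepsilon_n$ is the standard basis, then
$k=P(1,\ldots,1)^T-\varepsilon_1-\varepsilon_n$. This gives
\begin{equation}\label{e:k}
(P^{-1}k)_1=w-r\ ,\qquad \lambda(r)=\sum_{j=1}^n(3-a_j)+2w-r-r^*\ ,
\end{equation}
where $r^*=(P^{-1})_{nn}$.

\begin{lem}\label{l:dual}
If $0<r<1$, and $r'>0$ is such that $r+r'\in\Z$, then $\lambda(r)+\lambda(r')=4w$.
\end{lem}
\begin{proof}
Replacing $r'$ by $r'+1$ changes its continued fraction from $[a_1',a_2',\ldots]$
to $[1,a_1'+1,a_2',\ldots]$. This raises $\sum(3-a_j')$ by one and does not change
$(r')^*$, so it does not change $\lambda(r')$. We may thus assume $r'=1-r$. Then
Riemenschneider's point rule~\cite{Ri} gives $\sum(3-a_j)+\sum(3-a_j')=2$. Moreover
$r^*+(r')^*=1$, because $pr^*$ and $p(r')^*$ are the inverses of $q$ and of $-q$
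modulo $p$ in the interval $(0,p)$. Now use~\eqref{e:k}.
\end{proof}

\begin{lem}\label{l:leg}
Suppose $\vert\rho_1\vert\leq a_1-1$, and $\vert\rho_j\vert\leq a_j-2$ for
$j\geq 2$. Then $x=(P^{-1}\rho)_1$ satisfies $\vert x\vert\leq w$, and
$$
n-\Vert\rho\Vert^2\geq\lambda(r)-2w+r+\frac{w^2-x^2}{r}\ .
$$
\end{lem}
\begin{proof}
Let $\kappa=k+\varepsilon_1$, so that $\vert\rho_j\vert\leq\kappa_j$.
By~\eqref{e:k} we have $(P^{-1}\kappa)_1=w$, which proves $\vert x\vert\leq w$, and
$\Vert\kappa\Vert^2=\Vert k\Vert^2+2w-r$. Completing the square gives
$$
\Vert\rho\Vert^2=\frac{x^2}{r}+\Vert\rho'\Vert^2\ ,
$$
where $\rho'=(\rho_2,\ldots,\rho_n)$, and its norm is taken for the chain
$[a_2,\ldots,a_n]$. The same holds for $\kappa$, with $w$ in place of $x$. As
$\Vert\rho'\Vert\leq\Vert\kappa'\Vert$, we obtain
$\Vert\rho\Vert^2\leq\Vert\kappa\Vert^2-(w^2-x^2)/r$, which is the claim.
\end{proof}

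\begin{proof}[Proof of Theorem~\ref{t:theta}]
Reversing the orientation replaces the normalized $e_0$ by $-3-e_0$. We may
therefore assume $S=S(-b;s_1,s_2,s_3)$, with $b\geq 3$ and $s_i=q_i/p_i\in(0,1)$.
Put
$$
e=b-\sum s_i>0\ ,\qquad w_i=1-\frac1{p_i}\ ,\qquad W=\sum w_i\ ,\qquad
\delta=W-2\ .
$$
Then $-S=S(0;r_1,r_2,r_3)$ with $r_1=b-2-s_1$, $r_2=1-s_2$ and $r_3=1-s_3$. The
$r_i$ are positive, and their sum is $e$.

We begin with $\xi_+$. By Wu's classification~\cite{Wu}, it is induced by a Stein
structure on the negative definite star-shaped plumbing with central weight $-b$,
whose legs are given by the continued fractions of the $1/s_i$. On a sphere of
weight $-a$ the first Chern class has absolute value at most $a-2$. The inverse of
the intersection matrix has negative entries, so $c_1^2$ is smallest when all these
values equal $a-2$. Project the central sphere to the orthogonal complement of the
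legs. The projection has square $-e$, and by~\eqref{e:k} the extremal class takes
on it the value
$$
b-2+\sum(w_i-s_i)=e+\delta\ .
$$
Since $\theta(\xi_+)+2=c_1^2+b_2$ for this filling, it follows that
\begin{equation}\label{e:plus}
\theta(\xi_+)+2\geq 1+\sum\lambda(s_i)-\frac{(e+\delta)^2}{e}\ .
\end{equation}

For $\xi_-$ we use the classification of Ghiggini, Lisca and Stipsicz~\cite{GLS}.
It shows that $\xi_-$ is induced by a Stein handlebody $Z$ with one $1$-handle and
three chains of $2$-handles. If $1/r_i=[a_1,\ldots,a_{n_i}]$, then the $i^{\rm th}$
chain has framings $-a_1,\ldots,-a_{n_i}$. Its first knot is one of three parallel
strands running once over the $1$-handle, and is stabilized $a_1-1$ times. For
$j\geq 2$ its $j^{\rm th}$ knot is a meridian of the preceding one, and is
stabilized $a_j-2$ times. Thus the vector $\rho^{(i)}$ of rotation numbers of the
chain satisfies the assumption of Lemma~\ref{l:leg}. Let $P_i$ and $x_i$ be the
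corresponding matrix and number.

The group $H_2(Z;\Z)$ consists of those combinations of the $2$-handles for which
the coefficients of the three first knots add up to zero. The intersection form is
the restriction of $-(P_1\oplus P_2\oplus P_3)$ to this hyperplane. The covector
defining the hyperplane has squared norm $\sum r_i=e$, and its inner product with
the vector of all rotation numbers is $\sum x_i$. Hence
$$
c_1^2(Z)=-\sum\Vert\rho^{(i)}\Vert^2+\frac1e\Big(\sum x_i\Big)^2\ .
$$
We also have $\chi(Z)=\sum n_i$ and $\sigma(Z)=1-\sum n_i$. Using
Lemma~\ref{l:leg} and $r_i\leq e$, we find
\begin{equation}\label{e:minus}
\theta(\xi_-)+2\geq -1+\sum\lambda(r_i)-2W+e+\frac{B}{e}\ ,
\qquad\text{where } B=\Big(\sum x_i\Big)^2+\sum(w_i^2-x_i^2)\ .
\end{equation}

We claim that $B\geq\delta^2$. As $B$ is an affine function of each $x_i$
separately, its minimum over the box $\vert x_i\vert\leq w_i$ is attained at a
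vertex. There it equals $W^2$ or one of the $(W-2w_i)^2$. We have
$W\geq W-2w_i=\delta+2/p_i>\delta$. We also have $\delta+2/p_i\geq-\delta$, because
$$
\delta+\frac1{p_i}=1-\frac1{p_j}-\frac1{p_l}\geq 0
\qquad\text{for }\{i,j,l\}=\{1,2,3\}\ .
$$
This proves the claim.

Adding~\eqref{e:plus} and~\eqref{e:minus}, and applying Lemma~\ref{l:dual} to each
pair $(s_i,r_i)$, we conclude that
$$
\theta(\xi_+)+\theta(\xi_-)+4\geq 4W-2W+e+\frac{\delta^2-(e+\delta)^2}{e}
=2W-2\delta=4\ .\qedhere
$$
\end{proof}

\begin{rem}
The inequality is sharp. For $S=S(-3;\frac12,\frac12,\frac12)$ the plumbing gives
$\theta(\xi_+)=\frac43$, and the rotation numbers $1$, $1$, $-1$ on the three
strands of $Z$ give $\theta(\xi_-)=-\frac43$.
\end{rem}

\end{document}
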